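\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\xrightarrow{\ d\ }}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Local eigenvalue statistics: a short proof]{Local eigenvalue statistics of
random nonselfadjoint pseudodifferential operators: a short proof}
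\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nonnenmacher and Vogel determined the local statistics of the eigenvalues of a
one-dimensional nonselfadjoint semiclassical operator under a small random
perturbation. The limit is the zero set of a product of Gaussian analytic functions
for a random potential, and of a determinant of such functions for a random matrix.

We give a short proof of both theorems. At the scale of the eigenvalue spacing the
operator becomes a finite family of creation and annihilation operators, and a fixed
correction of finite rank removes its spectrum. An algebraic identity then yields the
effective Hamiltonian, whose covariance is a Gaussian integral. Only two moments of
the random coefficients are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A perturbation moves the spectrum of a selfadjoint operator by at most its norm. The
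nonselfadjoint operators which describe resonances, damping or kinetic transport
behave differently. Their resolvent may be very large far from the spectrum, and a
tiny perturbation can then displace the eigenvalues by a large amount \cite{TrEm}. For
semiclassical pseudodifferential operators this instability comes from the quasimodes
constructed by Davies \cite{Da} and by Dencker, Sj\"ostrand and Zworski \cite{DSZ},
which go back to H\"ormander's work on nonsolvability.

If the perturbation is random, the displaced eigenvalues follow simple laws. Hager
\cite{Ha} and Hager--Sj\"ostrand \cite{HaSj} proved that they spread over the range of
the principal symbol according to a Weyl law. Their density is of order $h^{-1}$, so
their correlations should be examined at the scale $h^{1/2}$. Vogel \cite{Vo} computed
the two-point function for a model operator, and Nonnenmacher and Vogel \cite{NV}
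identified the limiting point process for a general class of operators on the line.
Zeros of random analytic functions also describe the outliers of noisy Jordan and
Toeplitz matrices \cite{BC,BZ,BCC}.

The aim of this article is to give a short and self-contained proof of the limit
theorems of \cite{NV}. The original proof is the only earlier one we know of, and we
compare the two in Section~\ref{s:outline}.

\subsection{A model case}\label{s:model}
Consider the operator $P=-h^2\partial_x^2+ix^2$ on $L^2(\R)$. Let $(e_n)_{n\ge0}$ be
an orthonormal basis of eigenfunctions of $H=-\partial_x^2+x^2$, with
$He_n=(2n+1)e_n$. Put $N=C_1/h^2$, where $C_1$ is a large constant, and define a random
matrix and a random potential by
\begin{equation}\label{e:Q}
 M_\omega u=\frac1N\sum_{0\le n,k<N}q_{nk}\,(u|e_k)\,e_n,\qquad
 V_\omega=\frac1N\sum_{0\le n<N}v_n\,e_n .
\end{equation}
The scalar product is linear in its first argument. For the moment the coefficients
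are independent standard complex Gaussians. The coupling constant $\delta=\delta(h)$
satisfies
\begin{equation}\label{e:delta}
 h^M\le\delta\le h^\kappa\qquad\text{for some fixed } M>\kappa>5/2 .
\end{equation}
For $Q=M_\omega$ or $V_\omega$ and $z_0\in\C$, we study the point process
\begin{equation}\label{e:Z}
 \cZ^Q_h=\sum_{z\in\Spec(P+\delta Q)}\delta_{(z-z_0)/\sqrt h}\,,
\end{equation}
in which the eigenvalues carry their algebraic multiplicities.

\subsection{The Gaussian analytic function}
For $\sigma>0$, the Gaussian analytic function (GAF) of parameter $\sigma$ is
\[
 g(w)=\sum_{n\ge0}\zeta_n\frac{\sigma^{n/2}w^n}{\sqrt{n!}},
\]
where the $\zeta_n$ are independent standard complex Gaussians. It is almost surely
entire, and $\E[g(w)\overline{g(w')}]=e^{\sigma w\bar w'}$; see \cite{HKPV}. For a
holomorphic function $G\not\equiv0$ we write $\cZ_G$ for the counting measure of its
zeros, with multiplicities. In the model case the result is the following.

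\begin{thm}[Complex harmonic oscillator]\label{t:HO}
Let $z_0=X_0+iY_0$ with $X_0,Y_0>0$, and let $C_1>2X_0$. Let $g^{ij}$, $1\le i,j\le2$,
be independent GAFs of parameter $1/(4\sqrt{X_0Y_0})$. Then, as $h\to0$,
\[
 \cZ_h^{V}\tod\cZ_{g^{11}g^{22}},\qquad
 \cZ_h^{M}\tod\cZ_{g^{11}g^{22}-g^{12}g^{21}} .
\]
\end{thm}

Here and below, $\cZ_h^Q\tod\cZ_G$ means that $\langle\cZ^Q_h,\phi\rangle$ converges
in distribution to $\langle\cZ_G,\phi\rangle$ for every $\phi\in C_c(\C,\R)$. The proof
shows that the rescaled spectrum is discrete near the support of $\phi$ with
probability tending to one, so the definition of $\cZ_h^Q$ on the remaining event does
not matter.

\section{Main results -- general framework}

\subsection{Semiclassical framework}
Write $\rho=(x,\xi)\in\R^2$. Let $m\ge1$ be an order function, so that
$m(\rho)\le C\langle\rho-\mu\rangle^{N_0}m(\mu)$, and let $S(m)$ be the class of
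symbols all of whose derivatives are $\cO(m)$. We assume that
\begin{equation}\label{e:p}
 p\sim p_0+hp_1+\cdots\ \text{ in }S(m),\qquad
 |p_0-z_{out}|\ge m/C\ \text{ for some }z_{out}\in\C .
\end{equation}
From now on $P$ is the closure in $L^2(\R)$ of the Weyl quantization $p^w(x,hD_x;h)$,
defined on the Schwartz space $\cS$. We use three textbook facts, see
\cite[Chapters 7, 8]{DiSj} or \cite[Chapters 4, 8]{Zw}. In them $m_1,m_2$ are
arbitrary order functions.
\begin{itemize}
\item[(C1)] For fixed $h$, the map $(a,f)\mapsto a^wf$ is continuous from
 $S(m_1)\times\cS$ to $\cS$. If $a\in S(1)$, then $a^w$ is bounded on $L^2$,
 uniformly in $h$.
\item[(C2)] If $a\in S(m_1)$ and $b\in S(m_2)$, then $a^wb^w=(ab)^w+hr^w$, with $r$
 bounded in $S(m_1m_2)$.
\item[(C3)] Under the ellipticity condition in \eqref{e:p}, and for small $h$, the
 adjoint $P^*$ is the closure of $\bar p^w$ defined on $\cS$.
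\end{itemize}

\subsection{The energy shell}
Let $\Sigma=\overline{p_0(\R^2)}$, and let $\Sigma_\infty$ be the set of finite limit
points of $p_0(\rho)$ as $|\rho|\to\infty$. We fix
$z_0\in\Sigma\setminus\Sigma_\infty$ and assume that $\Lambda=p_0^{-1}(z_0)$ consists
of $2J$ points $\rho_\pm^j=(x_\pm^j,\xi_\pm^j)$, $1\le j\le J$, with
\begin{equation}\label{HYP}
 \{\Rea p_0,\Ima p_0\}(\rho_\pm^j)=\mp\frac1{\sigma_\pm^j},\qquad \sigma_\pm^j>0 .
 \tag{HYP}
\end{equation}
Our convention is
$\{a,b\}=\partial_\xi a\,\partial_xb-\partial_xa\,\partial_\xi b$.

This covers the setting of \cite{NV}, where the bracket does not vanish on $\Lambda$
and $z_0$ is joined to $\C\setminus\Sigma$ by a path avoiding $\Sigma_\infty$. Indeed,
$\Lambda$ is then nonempty, compact and discrete. Its points, counted with the sign of
the Jacobian of $p_0$, add up to the winding number of $p_0-z_0$ on a large circle.
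This number is constant along the path and vanishes at its end, so the two signs occur
equally often.

\subsection{Adding a random perturbation}
We keep \eqref{e:Q}, \eqref{e:delta} and \eqref{e:Z}. The coefficients $q_{nk}$ and
$v_n$ are now independent copies of any fixed complex random variable $\alpha$ with
\begin{equation}\label{e:alpha}
 \E\,\alpha=0,\qquad \E\,\alpha^2=0,\qquad \E\,|\alpha|^2=1 .
\end{equation}
The assumptions made so far are in force in both theorems below.

\subsection{Perturbation by a random potential}
In this case we also assume that
\begin{equation}\label{SYM}
 p_0(x,\xi)=p_0(x,-\xi). \tag{SYM}
\end{equation}
The reflection in $\xi$ reverses the bracket. We may therefore label the points so
that $\rho_\pm^j=(x^j,\pm\xi^j)$, and then $\sigma_+^j=\sigma_-^j$. As in \cite{NV},
we require that
\begin{equation}\label{HYPx}
 x^i\ne x^j\quad\text{for } i\ne j. \tag{HYP-x}
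\end{equation}

\begin{thm}\label{t:V}
Assume \eqref{SYM}, \eqref{HYPx} and $C_1>2\max_j(\xi^j)^2$. Then, as $h\to0$,
\[
 \cZ_h^V\tod\cZ_G,\qquad G=g^1\cdots g^J,
\]
where the $g^j$ are independent GAFs of parameters $\sigma_+^j$.
\end{thm}

\subsection{Perturbation by a random matrix}
Neither \eqref{SYM} nor \eqref{HYPx} is needed here.

\begin{thm}\label{t:M}
Assume $2C_1>\max_{j,\pm}(\xi_\pm^j)^2$. Then, as $h\to0$,
\[
 \cZ_h^M\tod\cZ_{\widetilde G},\qquad \widetilde G=\det(g^{ij})_{1\le i,j\le J},
\]
where the $g^{ij}$ are independent GAFs of parameters $(\sigma_+^i+\sigma_-^j)/2$.
\end{thm}

Theorem~\ref{t:HO} is the case $m=1+x^2+\xi^2$, $z_{out}=-1$, in which $\Lambda$
consists of the four points $(\pm\sqrt{Y_0},\pm\sqrt{X_0})$ and the bracket is
$4x\xi$.

\begin{rem}
Theorems \ref{t:V} and \ref{t:M} contain the main theorems of \cite{NV} (Theorems 6
and 10 of the 2017 preprint). These are stated for $\kappa>3$, for
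$\E|\alpha|^{4+\eps_0}<\infty$, and with \eqref{SYM} imposed on the full symbol. The
coefficients are conditioned there to have modulus at most $C/h$. Under that moment
assumption this event has probability $1-\cO(h^{\eps_0})$, so the conditioning does
not change the limit. The article \cite{NV} also contains separate results on
$k$-point measures, which we do not discuss.
\end{rem}

\subsection{Outline of the proofs}\label{s:outline}
We keep the general plan of \cite{NV}. The eigenvalues are the zeros of a $J\times J$
determinant, whose entries are to leading order the matrix elements of $Q$ between
quasimodes, and a central limit theorem applies to these entries.

In \cite{NV} the reduction is made for $z$ in a fixed neighbourhood of $z_0$. This
takes the Malgrange preparation theorem, almost holomorphic extensions, complex
stationary phase, Hager's $z$-dependent Grushin problem \cite{Ha}, and a
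$\bar\partial$-equation to restore holomorphy. We work only where
$z-z_0=\cO(h^{1/2})$ and use none of these. In that window the quasimodes are
polynomials times a Gaussian, and they are entire in the spectral parameter
(Section~\ref{s:quasi}). Their limiting overlaps are given by one Gaussian integral
(Section~\ref{s:inter}). A single correction of rank $J$ serves for the whole window,
and the identity \eqref{e:identity} gives the effective Hamiltonian
(Section~\ref{s:grushin}). We also dispense with the exotic symbol calculus and the
truncation of the random variables used in \cite{NV}.

Several ingredients are borrowed. Expansions in $h^{1/2}$ around a Gaussian are
familiar from the harmonic approximation \cite{Si}. Grushin problems built on the
Taylor approximation of the symbol were used for double characteristics in
\cite{HSS,HP}, and \cite{HP} also uses coherent states for resolvent estimates. Our
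determinant is that of Weinstein and Aronszajn \cite[\S IV.6]{Ka}, which is the
starting point of \cite{BC,BCC} as well. The identity \eqref{e:identity} is the
symmetry of the parallel sum of two matrices \cite{AD}. The probabilistic argument of
Section~\ref{s:RAF} follows Shirai \cite{Sh} and \cite{NV}.

Throughout, limits are taken as $h\to0$. Limits and $\cO$-estimates involving the
rescaled spectral parameters $w,w'$ are locally uniform in them.

\section{Quasimodes}\label{s:quasi}

\subsection{Rescaling}
Put $A=h^{-1/2}(P-z_0)$. For $\rho=(x_\rho,\xi_\rho)\in\R^2$ define the unitary
operator
\[
 U_\rho f(x)=h^{-1/4}e^{i\xi_\rho x/h}f\Big(\frac{x-x_\rho}{\sqrt h}\Big).
\]
A change of variables shows that $U_\rho^*AU_\rho$ is the Weyl quantization, with
Planck constant $1$, of the symbol
$Y\mapsto h^{-1/2}\big(p(\rho+h^{1/2}Y;h)-z_0\big)$.

Let $\rho\in\Lambda$ and $n\ge1$. By \eqref{e:p} and Taylor's formula, this symbol
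equals $\sum_{k<n}h^{k/2}\ell_k(Y)+h^{n/2}r(Y;h)$. The $\ell_k$ are polynomials,
$\ell_0=dp_0(\rho)$, and $r$ is bounded in $S(\langle Y\rangle^{n+1+N_0})$. By (C1),
uniformly for $f$ in bounded subsets of $\cS$,
\begin{equation}\label{e:taylor}
 U_\rho^*AU_\rho f=\sum_{k<n}h^{k/2}L_{\rho,k}f+\cO_{L^2}(h^{n/2}).
\end{equation}
The $L_{\rho,k}$ are differential operators with polynomial coefficients, and the
first is
\[
 L_\rho=L_{\rho,0}=\partial_xp_0(\rho)\,y+\partial_\xi p_0(\rho)\,D_y .
\]
We write $L_\pm^j$ for $L_{\rho_\pm^j}$.

Replacing $(p,z_0,w)$ by $(\bar p,\bar z_0,\bar w)$ preserves our hypotheses. By (C3)
it turns $A-w$ into its adjoint, and it exchanges the signs $+$ and $-$. We call this
operation \emph{duality}.

\subsection{The linear model}
\begin{lem}\label{l:model}
Let $L=ay+bD_y$ with $\Ima(a\bar b)=-1/\sigma<0$. Put $s=\sigma|b|^2$ and, for
$w\in\C$,
\begin{equation}\label{e:phi}
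 \varphi(w)(y)=(\pi s)^{-1/4}
 \exp\Big(\frac ib\Big(wy-\frac{ay^2}2\Big)+\frac{\sigma\bar b}{4b}\,w^2\Big).
\end{equation}
Then $\varphi(w)\in\cS$, and it spans the distributional kernel of $L-w$. The equation
$(L-w)^*f=0$ has no nonzero solution in $L^2$. Moreover,
\begin{equation}\label{e:gauss}
 \big(\varphi(w)\big|\varphi(w')\big)=e^{\sigma w\bar w'/2},\qquad
 \big(\varphi(w)^2\big|\varphi(w')^2\big)=(2\pi s)^{-1/2}e^{\sigma w\bar w'} .
\end{equation}
\end{lem}

\begin{proof}
Both equations are linear differential equations of first order. The first is solved
by $\varphi(w)$, which decays because $\Rea(-ia/b)=-1/s$. The second is solved by
$\exp\big(i(\bar wy-\bar ay^2/2)/\bar b\big)$, which grows because
$\Rea(-i\bar a/\bar b)=1/s$. For \eqref{e:gauss}, use
\[
 \int e^{k(ty-y^2/s)}\,dy=(\pi s/k)^{1/2}e^{kst^2/4},\qquad k=1,2,
\]
with $t=iw/b-i\bar w'/\bar b$. For this value,
\[
 \frac{st^2}4=\frac\sigma2\,w\bar w'-\frac{\sigma\bar b}{4b}\,w^2
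 -\frac{\sigma b}{4\bar b}\,(\bar w')^2 . \qedhere
\]
\end{proof}

Since $\{\Rea p_0,\Ima p_0\}=\Ima(\partial_xp_0\,\overline{\partial_\xi p_0})$, the
lemma applies to $L_+^j$ with $\sigma=\sigma_+^j$, and to $(L_-^j)^*$ with
$\sigma=\sigma_-^j$. In the first case we put $\varphi_+^j(w)=\varphi(w)$, and in the
second $\varphi_-^j(w)=\varphi(\bar w)$. Thus, in $L^2$,
\begin{equation}\label{e:kernels}
 \ker(L_+^j-w)=\C\varphi_+^j(w),\quad
 \ker(L_-^j-w)^*=\C\varphi_-^j(w),\quad
 \ker(L_-^j-w)=0 .
\end{equation}

\subsection{Construction of the quasimodes}
\begin{prop}\label{p:quasi}
There are functions $u_\pm^j(w)=U_{\rho_\pm^j}f_\pm^j(w)$, depending on $h$, such that
$f_\pm^j(w)\to\varphi_\pm^j(w)$ in $\cS$ and
\[
 \|(A-w)u_+^j(w)\|+\|(A-w)^*u_-^j(w)\|=\cO(h^{M+3}).
\]
The $f_+^j$ are holomorphic, and the $f_-^j$ antiholomorphic, in $w\in\C$.
\end{prop}

\begin{proof}
By duality it suffices to treat $\rho=\rho_+^j$. Consider the space of functions
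$q(y,w)\varphi_+^j(w)$, with $q$ a polynomial. Each $L_{\rho,k}$ preserves this space.
The operator $L_\rho-w$ maps it \emph{onto} itself, because
\[
 (L_\rho-w)\big(q\,\varphi_+^j(w)\big)=b\,(D_yq)\,\varphi_+^j(w),
 \qquad b=\partial_\xi p_0(\rho)\ne0 .
\]
Starting from $f_0=\varphi_+^j(w)$, we can therefore solve in this space the equations
\[
 (L_\rho-w)f_k=-\sum_{l=1}^kL_{\rho,l}f_{k-l},\qquad k=1,2,\dots
\]
Take an integer $n\ge2M+6$, set $f_+^j(w)=\sum_{k<n}h^{k/2}f_k$, and apply
\eqref{e:taylor}.
\end{proof}

\section{Interaction between the quasimodes}\label{s:inter}

\subsection{Overlaps}
Uniformly for $f,g$ in bounded subsets of $\cS$,
\begin{equation}\label{e:orth}
 (U_\rho f|U_\mu g)\to0\qquad\text{if }\rho\ne\mu .
\end{equation}
Indeed, up to a phase this scalar product equals
\[
 \int e^{i(\xi_\rho-\xi_\mu)y/\sqrt h}\,f(y)\,
 \overline{g\big(y+(x_\rho-x_\mu)/\sqrt h\big)}\,dy .
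\]
If $x_\rho\ne x_\mu$ we use the decay of $f$ and $g$, and otherwise we integrate by
parts. From \eqref{e:orth}, \eqref{e:gauss} and Proposition~\ref{p:quasi} we obtain
\begin{equation}\label{e:overlap}
 \big(u_+^j(w)\big|u_+^{k}(w')\big)\to\delta_{jk}\,e^{\sigma_+^jw\bar w'/2},\qquad
 \big(u_-^{k}(w')\big|u_-^j(w)\big)\to\delta_{jk}\,e^{\sigma_-^jw\bar w'/2}.
\end{equation}

\subsection{Finite rank truncation}
Let $\Pi$ be the orthogonal projection onto the span of the $e_n$ with $n<N$.

\begin{lem}\label{l:hermite}
Suppose that $\xi_\rho^2<2C_1$. Uniformly for $f$ in bounded subsets of $\cS$,
\[
 \|(1-\Pi)U_\rho f\|=\cO(h^{1/2}),\qquad \sup_n|(U_\rho f|e_n)|=\cO(h^{1/4}).
\]
\end{lem}

\begin{proof}
We have $U_\rho^*h^2HU_\rho=(\xi_\rho+h^{1/2}D_y)^2+h^2(x_\rho+h^{1/2}y)^2$, so
$\|(h^2H-\xi_\rho^2)U_\rho f\|=\cO(h^{1/2})$. The operator $h^2H-\xi_\rho^2$ commutes
with $\Pi$, and it is at least $2C_1-\xi_\rho^2>0$ on the range of $1-\Pi$. This gives
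the first bound. As in \cite{NV}, the second follows from H\"older's inequality: we
have $\|U_\rho f\|_{L^1}=h^{1/4}\|f\|_{L^1}$, and the Hermite functions satisfy
$\|e_n\|_{L^\infty}\le\pi^{-1/4}$ \cite{In}.
\end{proof}

\section{Grushin problem}\label{s:grushin}

Define $X_\pm(w):\C^J\to L^2$ by $X_\pm(w)c=\sum_jc_ju_\pm^j(w)$. We freeze the
auxiliary operators at $w=0$:
\[
 R_+=X_+(0)^*,\qquad R_-=X_-(0),\qquad
 K=R_-R_+=\sum_j\big(\,\cdot\,\big|u_+^j(0)\big)\,u_-^j(0).
\]
They are bounded uniformly in $h$, and duality turns $K$ into $K^*$.

\subsection{The unperturbed operator}
\begin{prop}\label{p:resolvent}
Let $O\subset\C$ be an open disc. There is $C>0$ such that, for small $h$ and all
$w\in O$, the operator $A+K-w$ is invertible and $\|(A+K-w)^{-1}\|\le C$.
\end{prop}

\begin{proof}
It suffices to prove that $\|u\|\le C\|(A+K-w)u\|$ for $u\in\cS$. This estimate
extends to the domain of $A$, so the operator is injective with closed range. By
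duality its adjoint is injective too.

Suppose that the estimate fails. Along a sequence $h\to0$ there are then $w_h\to w$
and $u_h\in\cS$ with
\begin{equation}\label{e:contra}
 \|u_h\|=1,\qquad \|(A+K-w_h)u_h\|\to0 .
\end{equation}
After passing to a subsequence, $U_\rho^*u_h$ converges weakly in $L^2$ to some
$\psi_\rho$, for each $\rho\in\Lambda$. We write $\psi_\pm^j$ for
$\psi_{\rho_\pm^j}$.

\smallskip
\emph{1. All the weak limits vanish.} Let $g\in\cS$ and $\rho\in\Lambda$. By
\eqref{e:taylor} for $A^*$,
\[
 (Au_h|U_\rho g)=(U_\rho^*u_h\,|\,U_\rho^*A^*U_\rho g)\to(\psi_\rho|L_\rho^*g).
\]
Also $(u_h|u_+^j(0))\to c_j:=(\psi_+^j|\varphi_+^j(0))$. Testing \eqref{e:contra}
against $U_\rho g$ and using \eqref{e:orth}, we find that, in $\cS'$,
\[
 (L_+^j-w)\psi_+^j=0,\qquad (L_-^j-w)\psi_-^j=-c_j\,\varphi_-^j(0).
\]
We now use \eqref{e:kernels} and the relation $(\varphi_\pm^j(w)|\varphi_\pm^j(0))=1$.
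The first equation gives $\psi_+^j=c_j\varphi_+^j(w)$. Testing the second against
$\varphi_-^j(w)$ gives $c_j=0$. Hence $\psi_+^j=0$ and
$\psi_-^j\in\ker(L_-^j-w)=0$.

\smallskip
\emph{2. The functions $u_h$ concentrate within $\cO(h^{1/2})$ of $\Lambda$.} Put
$\theta=(p_0-z_0)/(p_0-z_{out})\in S(1)$. Since $dp_0$ is invertible at the points of
$\Lambda$ and $z_0\notin\Sigma_\infty$,
\begin{equation}\label{e:theta}
 |\theta(\mu)|\ge c\min\big(1,\dist(\mu,\Lambda)\big),\qquad c>0 .
\end{equation}
By (C1) and (C2), $\theta^w=\big((p_0-z_{out})^{-1}\big)^w(P-z_0)+\cO_{L^2\to L^2}(h)$.
As $\|Au_h\|=\cO(1)$, it follows that
\[
 \big((|\theta|^2)^wu_h\big|u_h\big)=\|\theta^wu_h\|^2+\cO(h)=\cO(h).
\]
Let $\gamma(y)=\pi^{-1/4}e^{-y^2/2}$, and consider the Husimi measure of $u_h$,
\[
 d\lambda_h(\mu)=(2\pi h)^{-1}|(u_h|U_\mu\gamma)|^2\,d\mu .
\]
The projection onto $U_\mu\gamma$ has the Weyl symbol $2e^{-|\cdot-\mu|^2/h}$. For
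$a\in S(1)$ we thus have $\int a\,d\lambda_h=(\tilde a^wu_h|u_h)$, where
$\tilde a=a*(\pi h)^{-1}e^{-|\cdot|^2/h}$. In particular $\lambda_h$ is a probability
measure. Since the Gaussian is even, Taylor's formula gives $\tilde a=a+\cO(h)$ in
$S(1)$. Therefore $\int|\theta|^2d\lambda_h=\cO(h)$.

By \eqref{e:theta} and Markov's inequality, there is a fixed $r$ such that, for small
$h$, at least half of the mass of $\lambda_h$ lies within $r\sqrt h$ of $\Lambda$. For
$Y=(t,\tau)$ put $\gamma_Y(y)=e^{i\tau y}\gamma(y-t)$. Then $U_{\rho+\sqrt hY}\gamma$
equals $U_\rho\gamma_Y$ up to a phase, so
\[
 \frac12\le\frac1{2\pi}\sum_{\rho\in\Lambda}\int_{|Y|\le r}
 \big|(U_\rho^*u_h|\gamma_Y)\big|^2\,dY .
\]
The integrands are at most $1$, and they tend to $0$ pointwise by Step 1. Dominated
convergence gives a contradiction.
\end{proof}

\subsection{The perturbed operator}
\begin{prop}\label{p:effective}
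Let $O$ be an open disc. There is $c>0$ such that the following holds for small $h$.
Let $h^{M+2}\le\eps\le1$, and let $W$ be a bounded operator with $\eps\|W\|\le c$. Then
there is a holomorphic function $F:O\to\C^{J\times J}$ such that, uniformly in $w$,
$\eps$ and $W$,
\begin{equation}\label{e:F}
 F_{ij}(w)=\big(Wu_+^j(w)\big|u_-^i(w)\big)+\cO\big(h+\eps\|W\|^2\big).
\end{equation}
The spectrum of $A+\eps W$ in $O$ is the zero set of $\det F$. If $\det F\not\equiv0$,
the algebraic multiplicities are the orders of the zeros.
\end{prop}

\begin{proof}
Put $B=A+\eps W-w$. For small $c$, Proposition~\ref{p:resolvent} and a Neumann series
show that $\Gamma=(B+K)^{-1}$ exists, and is holomorphic and uniformly bounded on $O$.
Let
\[
 E=1-R_+\Gamma R_- .
\]
Up to sign, this is the effective Hamiltonian of the Grushin problem
$\left(\begin{smallmatrix}B&R_-\\R_+&-1\end{smallmatrix}\right)$. Since
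$B=(1-R_-R_+\Gamma)(B+K)$, the operator $B$ is invertible exactly when $E$ is, and
then
\[
 B^{-1}=\Gamma+\Gamma R_-E^{-1}R_+\Gamma .
\]
The first term is holomorphic, and $\partial_wE=-R_+\Gamma^2R_-$. Around an isolated
zero of $\det E$, the spectral projection $-\frac1{2\pi i}\oint B^{-1}dw$ is therefore
of trace class, with trace $\frac1{2\pi i}\oint\tr(E^{-1}\partial_wE)\,dw$. This is
the order of the zero.

By \eqref{e:overlap}, the holomorphic matrices $X_-(w)^*R_-$ and $R_+X_+(w)$ tend to
the identity uniformly on $O$. The assertions on the spectrum thus hold for
\[
 F=\eps^{-1}\,(X_-^*R_-)\,E\,(R_+X_+).
\]
To compute $F$, note that $\Gamma K=1-\Gamma B$ on the domain of $B$, and that
$K\Gamma=1-B\Gamma$. On that domain,
\begin{equation}\label{e:identity}
 R_-ER_+=K-K\Gamma K=K\Gamma B=B-B\Gamma B .
\end{equation}
Consequently
\[
 \eps F=X_-^*BX_+-(B^*X_-)^*\,\Gamma\,(BX_+).
\]
Proposition~\ref{p:quasi} gives $BX_+=\eps\,(WX_++\cO(h))$ and
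$B^*X_-=\eps\,(W^*X_-+\cO(h))$, and \eqref{e:F} follows.
\end{proof}

\section{Random analytic functions}\label{s:RAF}

Let $\cH(O)$ be the space of holomorphic functions on $O$, with the topology of locally
uniform convergence. The standard results on convergence in distribution used below
can be found in \cite{Kal}.

\subsection{A central limit theorem}
\begin{lem}\label{l:clt}
For $1\le i,j\le J$, let $T^h_{ij}(w)=\sum_\nu\alpha_\nu c_\nu^{ij}(w)$ be finite sums.
Here the $\alpha_\nu$ are independent copies of $\alpha$, and the $c_\nu^{ij}$ are
deterministic entire functions depending on $h$. Assume that, for some $t_{ij}\ge0$
and $\sigma_{ij}>0$,
\begin{equation}\label{e:clt}
 \max_\nu|c_\nu^{ij}(w)|\to0,\qquad
 \sum_\nu c_\nu^{ij}(w)\overline{c_\nu^{i'j'}(w')}\to
 \delta_{ii'}\delta_{jj'}\,t_{ij}^2\,e^{\sigma_{ij}w\bar w'}
\end{equation}
locally uniformly. Then $T^h$ converges in distribution in $\cH(\C)^{J\times J}$ to
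$T=(t_{ij}g^{ij})$, where the $g^{ij}$ are independent GAFs of parameters
$\sigma_{ij}$.
\end{lem}

\begin{proof}
A fixed linear combination of finitely many values $T_{ij}^h(w_l)$ has the form
$\sum_\nu\alpha_\nu d_\nu$, with $d=\max|d_\nu|\to0$. The sum $\sum|d_\nu|^2$ tends to
the variance $\beta$ of the same combination of the $T_{ij}(w_l)$. By \eqref{e:alpha},
the independent variables $\Rea(\alpha_\nu d_\nu)$ are centred and have variances
$|d_\nu|^2/2$. They satisfy Lindeberg's condition, since for $\eta>0$
\[
 \sum_\nu\E\big[|\alpha_\nu d_\nu|^2\,\mathbf 1_{|\alpha_\nu d_\nu|>\eta}\big]
 \le\E\big[|\alpha|^2\,\mathbf 1_{d|\alpha|>\eta}\big]\sum_\nu|d_\nu|^2\to0 .
\]
Their sum therefore converges to the centred normal law of variance $\beta/2$. By the
Cram\'er--Wold theorem, the finite-dimensional distributions of $T^h$ converge to
those of $T$.

For every $r$, the mean value inequality and \eqref{e:clt} give
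\[
 \E\sup_{|w|\le r}|T^h_{ij}(w)|^2\le\frac1\pi\int_{|w|\le r+1}\E|T_{ij}^h(w)|^2\,d^2w
 =\cO(1).
\]
By Markov's inequality and Montel's theorem, $T^h$ is tight along every sequence
$h\to0$. The lemma follows, since a law on $\cH(\C)^{J\times J}$ is determined by its
finite-dimensional distributions.
\end{proof}

\subsection{Convergence of the eigenvalues}
\begin{prop}\label{p:criterion}
Write $h^{-1/2}\delta Q=\eps W$, where $\eps$ is deterministic and
$h^{M+2}\le\eps\le1$ for small $h$. Assume that $\eps\,\E\|W\|^2\to0$ and that the
matrix
\begin{equation}\label{e:T}
 T^h_{ij}(w)=\big(Wu_+^j(w)\big|u_-^i(w)\big)
\end{equation}
converges in distribution in $\cH(\C)^{J\times J}$ to $T$, with $\det T\not\equiv0$
almost surely. Then $\cZ_h^Q\tod\cZ_{\det T}$.
\end{prop}

\begin{proof}
The rescaled spectrum is the spectrum of $A+\eps W$. Let $\phi\in C_c(\C,\R)$ be
supported in the open disc $O$. Since $\E(\eps\|W\|)^2\to0$,
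Proposition~\ref{p:effective} applies with probability tending to one. Put $F=0$ on the
remaining event. By \eqref{e:F}, $\sup_O|F-T^h|\to0$ in probability. Hence $\det F$
converges in distribution to $\det T$ in $\cH(O)$.

As $\{0\}$ is closed in $\cH(O)$, the probability that $\det F\equiv0$ tends to zero.
Outside this event the rescaled spectrum is discrete in $O$, and
$\langle\cZ_h^Q,\phi\rangle=\langle\cZ_{\det F},\phi\rangle$. By Hurwitz's theorem, the
map $G\mapsto\langle\cZ_G,\phi\rangle$ is continuous on $\cH(O)\setminus\{0\}$. We
conclude by the continuous mapping theorem.
\end{proof}

\section{Local statistics for a random matrix}

\begin{proof}[Proof of Theorem~\ref{t:M}]
Take $W=NM_\omega$ and $\eps=\delta h^{3/2}/C_1$. Bounding the operator norm by the
Hilbert--Schmidt norm, we get
\[
 \eps\,\E\|W\|^2=\cO(\eps N^2)=\cO(\delta h^{-5/2})\to0 .
\]
The matrix \eqref{e:T} has the entries $\sum_{n,k<N}q_{nk}c_{nk}^{ij}(w)$, where
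\[
 c_{nk}^{ij}(w)=\big(u_+^j(w)\big|e_k\big)\big(e_n\big|u_-^i(w)\big).
\]
By Lemma~\ref{l:hermite} these coefficients are $\cO(h^{1/2})$, uniformly in $n,k$. The
same lemma and \eqref{e:overlap} give
\begin{align*}
 \sum_{n,k<N}c_{nk}^{ij}(w)\overline{c_{nk}^{i'j'}(w')}
 &=\big(\Pi u_+^j(w)\big|u_+^{j'}(w')\big)\,
   \big(\Pi u_-^{i'}(w')\big|u_-^i(w)\big)\\
 &\to\delta_{ii'}\delta_{jj'}\,e^{(\sigma_+^j+\sigma_-^i)w\bar w'/2}.
\end{align*}
By Lemma~\ref{l:clt}, $T^h$ converges to a matrix $T$ distributed as the transpose of
the matrix in the theorem. The entries of $T(0)$ are independent standard Gaussians,
so $\det T(0)\ne0$ almost surely. Proposition~\ref{p:criterion} completes the proof.
\end{proof}

\section{Local statistics for a random potential}

\begin{proof}[Proof of Theorem~\ref{t:V}]
Take $W=h^{1/4}NV_\omega$ and $\eps=\delta h^{5/4}/C_1$. Since
$\|W\|\le h^{1/4}\sum_{n<N}|v_n|$,
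\[
 \eps\,\E\|W\|^2=\cO(\eps h^{1/2}N^2)=\cO(\delta h^{-9/4})\to0 .
\]
The matrix \eqref{e:T} has the entries $\sum_{n<N}v_nc_n^{ij}(w)$, where
\[
 c_n^{ij}(w)=\big(u^{ij}(w)\big|\bar e_n\big),\qquad
 u^{ij}(w)=h^{1/4}\,u_+^j(w)\,\overline{u_-^i(w)} .
\]
As $\bar e_n$ equals $e_n$ up to a phase, the sum in \eqref{e:clt} is
$(\Pi u^{ij}(w)|u^{i'j'}(w'))$. The definition of $U_\rho$ shows that
$u^{ij}=U_{(x^j,\,\xi^i+\xi^j)}f^{ij}$, where
\[
 f^{ij}(w)(y)=f_+^j(w)(y)\;\overline{f_-^i(w)\big(y+(x^j-x^i)/\sqrt h\big)} .
\]
Both $f_+^j(w)$ and $f_-^i(w)$ are bounded in $\cS$. For $i\ne j$, \eqref{HYPx} thus
gives $\|u^{ij}(w)\|\to0$.

Now let $i=j$. If $L_+^j=ay+bD_y$, then \eqref{SYM} gives
$(L_-^j)^*=\bar ay-\bar bD_y$, and \eqref{e:phi} shows that
$\varphi_-^j(w)=\overline{\varphi_+^j(w)}$. Hence $f^{jj}(w)\to\varphi_+^j(w)^2$ in
$\cS$. Lemma~\ref{l:hermite} applies at the points $(x^j,2\xi^j)$ by the assumption on
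$C_1$. It gives $\max_n|c_n^{jj}(w)|\to0$ and $\|(1-\Pi)u^{jj}(w)\|\to0$. These points
are distinct, so by \eqref{e:orth} and \eqref{e:gauss},
\[
 \big(\Pi u^{jj}(w)\big|u^{kk}(w')\big)\to\delta_{jk}\,t_j^2\,e^{\sigma_+^jw\bar w'},
 \qquad t_j=\big(2\pi\sigma_+^j\,|\partial_\xi p_0(\rho_+^j)|^2\big)^{-1/4}.
\]
Thus \eqref{e:clt} holds with $t_{ij}=\delta_{ij}t_j$ and $\sigma_{ij}=\sigma_+^j$. By
Lemma~\ref{l:clt}, $T^h$ converges to $\operatorname{diag}(t_1g^1,\dots,t_Jg^J)$. The
determinant of this matrix is a positive multiple of $g^1\cdots g^J$, which is almost
surely nonzero at the origin. Proposition~\ref{p:criterion} completes the proof.
\end{proof}

\end{document}
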